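\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\LL{\mathbb L}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\J{\mathcal J}
\def\ZZ{\mathcal Z}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\pagestyle{plain}
\title{How far from normal can the limit be in the CLT for a field of
martingale differences?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giraudo, Lesigne and Voln\'y proved that an ergodic $\Z^2$-action carries a
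field of martingale differences with a non-normal limit law if and only if two
entropies are positive. We make this theorem quantitative and treat all
dimensions.

For every $d$, the fourth cumulant of the limit is bounded in terms of a product
of entropies, with the best constant. For $d=2$ the bound is attained in every
action, and the two entropies determine exactly the possible non-Gaussian parts
of the limit for increments bounded by one.

For every $d$ and every completely commuting filtration, we characterize the
existence of a non-normal limit by conditional entropies. For $d\ge3$,
Kolmogorov--Sinai entropies cannot give a characterization: an action may have a
non-normal limit while its inverse has no non-zero martingale difference.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the central limit theorem (CLT) for stationary martingale
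differences indexed by $\Z^d$, $d\ge2$, and the amount of entropy needed to move
the limit away from a normal law.

Let $T=(T_k)_{k\in\Z^d}$ be an ergodic measure preserving action on a standard
probability space $(\Omega,\A,\mu)$, and let $e_1,\dots,e_d$ be the canonical
basis of $\Z^d$. As in \cite{V19}, a \emph{multiple filtration} consists of $d$
increasing sequences of $\sigma$-algebras $(\F^q_i)_{i\in\Z}$, $1\le q\le d$,
with $T_k^{-1}\F^q_i=\F^q_{i+k_q}$. We write $E^q_i=\E{\,\cdot\mid\F^q_i}$. A real
function $f\in\LL^2$ is a \emph{multiple martingale difference} if
$$E^q_0f=f\quad\text{and}\quad E^q_{-1}f=0\qquad(1\le q\le d).$$
We call $f$ a \emph{martingale difference} when moreover
$\F^q_i=\bigvee_{k_q\le i}\F_k$ for a \emph{completely commuting} filtration
$(\F_k)_{k\in\Z^d}$, which means that
\begin{enumerate}[label=(\roman*)]
\item $\F_k=T_k^{-1}\F_0$;
\item $\E{\E{\,\cdot\mid\F_k}\mid\F_l}=\E{\,\cdot\mid\F_{k\wedge l}}$.
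\end{enumerate}
In this case the operators $E^q_i$ commute. Unless a filtration has been fixed,
it is allowed to depend on $f$.

For $n\in\N^d$ put $R_n=\prod_q\{1,\dots,n_q\}$ and
$$S_n(f)=|R_n|^{-1/2}\sum_{k\in R_n}f\circ T_k .$$
We write $n\to\infty$ for $\min_qn_q\to\infty$. By a theorem of Voln\'y
(\cite{V19}, completed for $d>2$ in \cite{V26}), for a martingale difference $f$
these sums converge in distribution to a law $\nu_f$ with characteristic function
$\E{\exp(-\eta^2t^2/2)}$, where $\E{\eta^2}=\norm f_2^2$. The fourth cumulant
$$\kappa(f)=\int x^4\,d\nu_f(x)-3\norm f_2^4=3\Var(\eta^2)\in[0,\infty]$$
therefore vanishes exactly when $\nu_f$ is normal (possibly degenerate). It
vanishes if some $T_{e_q}$ is ergodic \cite{V15}. It does not vanish for the
product $U_iV_j$ of two independent centered i.i.d.\ sequences \cite{WW}.

For $B\subset\{1,\dots,d\}$, let $\Z^B$ be the subgroup generated by the $e_q$,
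$q\in B$, and let $\J_B$ be the factor of sets invariant under $\Z^{B^c}$. We call
$B$ a \emph{cut} if $B$ and $B^c$ are non-empty, and then $B(q)$ denotes the one
of these two sets which contains $q$. All entropies are counted in bits. We put
$$h_{B,q}=h\big(T_{e_q},\J_{B(q)}\big),\qquad
\Theta=\max_{B\text{ cut}}\ \prod_{q=1}^d\min(1,h_{B,q}),$$
and $\theta_q=\min\big(1,h(T_{e_q},\J_{\{q\}})\big)$.

If $d=2$ then $\Theta=\theta_1\theta_2$. In this case Giraudo, Lesigne and Voln\'y
\cite[Theorem 3]{GLV} proved that a non-normal limit exists if and only if
$\Theta>0$, and they left the case $d>2$ open. The preprint \cite[Theorem 2]{V26}
states that in every dimension the condition is $\theta_1\cdots\theta_d>0$. That
condition is sufficient, but for $d\ge3$ it is not necessary. Indeed, take
$U_iV_{j,k}$, where all the variables are independent and standard normal. The
normalized sums are products of two independent normal variables, while
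$\J_{\{2\}}=\sigma(U)\cap\sigma(V)$ is trivial.

Whenever a filtration is given, we assume that $\bigvee_i\F^q_i=\A$ for all $q$.
This is achieved by passing to a factor, which cannot increase the entropies
above. (For a multiple martingale difference, use the filtration
$\sigma(f\circ T_k:k_q\le i)$.)

\medskip
The article is organized as follows. Sections \ref{sec:four} to \ref{sec:ent}
contain the tools, and the last three sections give the following results.

\smallskip
-- In every dimension, and for $2<p\le\infty$,
$$\kappa(f)\le(3^d-3)\,\Theta^{2-4/p}\norm f_p^4 .$$
This bound is attained in every $\Z^2$-action and in every action of product type
(Theorem \ref{th:bound}).

\smallskip
-- In every dimension, a completely commuting filtration admits a non-normal limit
if and only if, for some cut $B$ and all $q$, the trace of $(\F^q_i)_i$ on
$\J_{B(q)}$ has positive one-step conditional entropy. The supremum of
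$\kappa(f)/\norm f_4^4$ is determined up to a constant depending on $d$ (Theorem
\ref{th:crit}).

\smallskip
-- In any given $\Z^2$-action, the non-Gaussian parts of the laws $\nu_f$ with
$|f|\le1$ are exactly the laws of the double Wiener integrals
$\int_0^{\theta_1}\!\int_0^{\theta_2}G\,dW\,dW'$ with $|G|\le1$ (Theorem
\ref{th:two}).

\smallskip
-- When the filtration is free and $d\ge3$, no condition on the Kolmogorov--Sinai
entropies of subactions on factors characterizes the existence of a non-normal
limit (Theorem \ref{th:rev}). One-sided half-space entropies do, for bounded
multiple martingale differences, provided the $h_{B,q}$ are finite (Theorem
\ref{th:half}).

\section{Fourth moment of the limit law}\label{sec:four}

We denote arithmetic means by $\Av$. We shall use the following case of a theorem
of Austin \cite{Au}.

\begin{theorem*}
Let $\phi_1,\dots,\phi_l\colon\Z^r\to\Z^d$ be homomorphisms and let
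$g_1,\dots,g_l$ be bounded. When the shortest side of the rectangle
$R\subset\Z^r$ tends to infinity, $\Av_{k\in R}\prod_jg_j\circ T_{\phi_j(k)}$
converges in $\LL^2$. The limit does not depend on the positions of the
rectangles, and the convergence is uniform in these positions.
\end{theorem*}

Fix a cut $B$ and write the elements of $\Z^d$ as $a+b$, with $a\in\Z^B$ and
$b\in\Z^{B^c}$. The \emph{dual function} of bounded functions $g_1,g_2,g_3$ is
\begin{equation}\label{eq:dual}
\begin{split}
D_B(g_1,g_2,g_3)&=\lim\Av_{a,b}\ g_1\circ T_a\cdot g_2\circ T_b\cdot
g_3\circ T_{a+b}\\
&=\lim\Av_a\ g_1\circ T_a\cdot\E{g_2\cdot g_3\circ T_a\mid\J_B}.
\end{split}
\end{equation}
The limits are taken along rectangles in any position. The second line comes from
applying the ergodic theorem in $b$ first.

For bounded $g$, let $K_n(g)$ be the matrix with entries
$|R_n|^{-1/2}g\circ T_{a+b}$, $a+b\in R_n$, with rows indexed by $a$ and columns
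by $b$. By stationarity,
\begin{multline}\label{eq:beta}
\E{\tr\big(K_n(g)K_n(g)^*\big)^2}
=\Av_{k\in R_n}\ \Av_{a+b\in R_n-k}
\E{g\cdot g\circ T_a\cdot g\circ T_b\cdot g\circ T_{a+b}}\\
\longrightarrow\beta_B(g):=\E{g\,D_B(g,g,g)}.
\end{multline}
The trace is the fourth power of the Schatten $4$-norm of $K_n(g)$, so
$\beta_B^{1/4}=\beta_{B^c}^{1/4}$ is a seminorm. It is the box seminorm of Host
\cite{Ho}; see \cite{TZ} for the case of subgroups. Comparison with the
Hilbert--Schmidt norm and the ergodic theorem give
\begin{equation}\label{eq:HS}
\beta_B(g)\le\norm g_2^4 .
\end{equation}

\begin{prop}\label{pr:four}
Let $f$ be a bounded multiple martingale difference and let $\sigma=\norm f_2$.
Then $\kappa(f):=\lim_n\E{S_n(f)^4}-3\sigma^4$ exists, and
$$0\le\kappa(f)\le(3^d-3)\max_B\beta_B(f).$$
If $\kappa(f)=0$, then $S_n(f)$ converges in distribution to
$\mathcal N(0,\sigma^2)$. Otherwise no limit point of the laws of $S_n(f)$ is
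normal. The statement also holds for $d=1$, with $\kappa(f)=0$.
\end{prop}

Burkholder's inequality $\norm{\sum Y_i}_p^2\le C_p\sum\norm{Y_i}_p^2$, applied in
each direction in turn, shows that $S_n(f)$ is bounded in every $\LL^p$,
$p<\infty$. So this definition of $\kappa(f)$ agrees with the former one.

\begin{proof}
Put $X_k=f\circ T_k$. On an auxiliary space take independent standard normal
variables $N^q_i$. For $A\subset\{1,\dots,d\}$ define, on the product space,
$$S_n^A=|R_n|^{-1/2}\sum_{k\in R_n}X_k\prod_{q\in A}N^q_{k_q}.$$

1. Let $A=\{1,\dots,d\}$. Wick's formula gives $\E{(S_n^A)^4}=\sum_sL_s(n)$. Here
$s$ runs over $\{1,2,3\}^d$,
$$L_s(n)=\Av_{k,k'\in R_n}
\E{X_kX_{\phi_1(k,k')}X_{\phi_2(k,k')}X_{\phi_3(k,k')}},$$
and the $q$-th coordinate of $\phi_t(k,k')$ is $k_q$ if $s_q=t$ and $k'_q$
otherwise. By Austin's theorem $L_s(n)$ has a limit $L_s$. For the three constant
$s$, ergodicity gives $L_s=\sigma^4$.

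If $s$ is not constant, we may assume by symmetry that $B=\{q:s_q=1\}$ is a cut.
Put $C(b,b')=\Av_aX_{a+b}X_{a+b'}$. Then
$L_s(n)=\Av_{b,b'}\E{C(b,b')C(c,c')}$, where $(c,c')$ is obtained from $(b,b')$ by
exchanging the coordinates $q$ with $s_q=3$. This exchange is a bijection, so the
Cauchy--Schwarz inequality and \eqref{eq:beta} give
$$|L_s(n)|\le\Av_{b,b'}\E{C(b,b')^2}\longrightarrow\beta_B(f).$$
Thus $\E{(S_n^A)^4}$ converges to a limit
$L\le3\sigma^4+(3^d-3)\max_B\beta_B(f)$.

2. We prove by downward induction that $\E{(S_n^A)^4}\to L$ for every $A$. Let
$q\notin A$ and assume the result for $A\cup\{q\}$. Put $m=n_q$, let $n'$ stand for
the other coordinates of $n$, and write $S_n^A=m^{-1/2}\sum_{i=1}^mY_i$ by grouping
the terms with $k_q=i$. The $Y_i$ depend on $n'$. They are stationary martingale
differences for $\F^q_i\vee\sigma(N)$, and $\norm{Y_i}_4$ is bounded uniformly in
$n'$.

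Let $V_m=\frac1m\sum_{i=1}^mY_i^2$ and let $V_\infty$ be its $\LL^2$ limit for fixed
$n'$. We have $3\E{V_m^2}=\mathbb E[(S_n^{A\cup\{q\}})^4]\to L$ as $(m,n')\to\infty$,
and hence $3\E{V_\infty^2}\to L$ as $n'\to\infty$. Since $V_\infty$ is the projection
of $V_\ell$ on the invariant functions,
\begin{equation}\label{eq:unif}
\norm{V_\ell-V_\infty}_2^2=\E{V_\ell^2}-\E{V_\infty^2}\longrightarrow0
\qquad\text{as }(\ell,n')\to\infty .
\end{equation}
(A similar comparison of second moments appears in \cite[Lemma 8]{V19}.)

Put $M_i=Y_1+\dots+Y_i$ and $\Delta_i=M_i^2-iV_i=2\sum_{j\le i}M_{j-1}Y_j$. We have
$\norm{M_i}_4=O(\sqrt m)$ for $i\le m$. Expanding the increments of $M_i^4$ and of
$(iV_i)^2$, we get
$$\E{M_m^4}-3m^2\E{V_m^2}=6\sum_{i=1}^m\E{\Delta_{i-1}Y_i^2}+O(m^{3/2}).$$
The variable $V_\infty$ is also the limit of the backward averages, so it is
measurable at time $0$ and $\E{\Delta_{i-1}V_\infty}=0$. We may therefore replace
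$Y_i^2$ by $Y_i^2-V_\infty$ in the sum.

By orthogonality, $\norm{\Delta_i-\Delta_j}_2=O(\sqrt{m|i-j|})$ for $0\le i,j\le m$.
Cut the sum into blocks of length $\ell=\lfloor\sqrt m\rfloor$ and one shorter block,
and replace $\Delta_{i-1}$ on each block by its first value. This gives
$$\E{(S_n^A)^4}-3\E{V_m^2}=O\Big(\norm{V_\ell-V_\infty}_2+\sqrt{\ell/m}\Big),$$
which tends to $0$ by \eqref{eq:unif}.

3. Take $A=\emptyset$. We have obtained $\kappa(f)=L-3\sigma^4=\lim3\Var(V_m)\ge0$.
If this number is $0$, then $V_m\to\sigma^2$ in probability. Also
$m^{-1/2}\max_{i\le m}|Y_i|\to0$ in $\LL^4$, so McLeish's theorem \cite{Mc} gives the
normal limit. If it is positive, then by uniform integrability it is the fourth
cumulant of every limit point.
\end{proof}

\section{Martingale property on the box factor}\label{sec:box}

In this section and the next one, a multiple filtration is fixed. The following
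facts are essentially in \cite[Sections 2 and 3]{GLV}.

\begin{lem}\label{le:basic}\
\begin{enumerate}[label=(\alph*)]
\item The factors $\J_B$ attached to pairwise disjoint sets $B$ are independent.
\item If $q\notin B$, then $\J_B\subset\F^q_i$ for all $i$.
\item $\E{\,\cdot\mid\J_B}$ commutes with every $E^q_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\E{\,\cdot\mid\J_B}$ is the limit of the averages over $\Z^{B^c}$. It
sends a $\J_{B^c}$-measurable function to a $T$-invariant one, that is, to a
constant. This gives (a) by induction. If $g$ is $T_{e_q}$-invariant, then
$\norm{E^q_ig}_2$ does not depend on $i$ and tends to $\norm g_2$. This gives (b),
and (c) for $q\notin B$. For $q\in B$, the averages over $\Z^{B^c}$ commute with
$E^q_i$.
\end{proof}

Fix a cut $B$. Let $\ZZ_B$ be the $\sigma$-algebra generated by the dual functions
\eqref{eq:dual}; this is the box factor of \cite{Ho,TZ}. Note that
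$\ZZ_B=\ZZ_{B^c}$. Put
$$\C_q=\J_{B(q)}\cap\F^q_{-1},\qquad\D_q=\J_{B(q)}\cap\F^q_0 .$$
The factor $\ZZ_B$ may be larger than $\J_B\vee\J_{B^c}$, as in the example of
\cite[Section 5.4]{GLV}. We show that its innovations nevertheless come from $\J_B$
and $\J_{B^c}$. For $d=2$, a related join of $\sigma$-algebras is used in
\cite[Proposition 4]{GLV}.

\begin{prop}\label{pr:box}
Let $f$ be a bounded multiple martingale difference and let
$\bar f=\E{f\mid\ZZ_B}$. Then $\beta_B(f-\bar f)=0$, the function $\bar f$ is a
multiple martingale difference, and $\bar f$ is $\F^q_{-1}\vee\D_q$-measurable for
every $q$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:beta}, because $f-\bar f$ is orthogonal
to all dual functions.

Let us recall why the closed linear span $Z$ of the dual functions is
$\LL^2(\ZZ_B)$. Let $D=\lim\Av_kG(k)$ and $D'=\lim\Av_kG'(k)$ be two dual functions,
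where $G(k)$ and $G'(k)$ are the triple products in \eqref{eq:dual}. For a large
rectangle $R'$, the mean $\Av_{k'\in R'}G'(k+k')$ is close to $D'$ in $\LL^2$,
uniformly in $k$. Hence $DD'$ is close to $\Av_{k'\in R'}\lim\Av_kG(k)G'(k+k')$,
which is a mean of dual functions. So multiplication by a dual function preserves
$Z$. As $1\in Z$, the space $Z$ contains the algebra generated by the dual
functions, and this algebra is dense in $\LL^2(\ZZ_B)$.

By symmetry we may take $q\in B$. The dual functions in which $g_1$ and $g_3$ are
$\F^q_N$-measurable for some $N$ span a dense subspace of $Z$. For such a function,
use the second line of \eqref{eq:dual} with rectangles contained in
$\{a_q\le i-1-N\}$. Then $g_1\circ T_a$ and $g_3\circ T_a$ are
$\F^q_{i-1}$-measurable, and Lemma \ref{le:basic}(c) gives
\begin{align*}
E^q_iD_B(g_1,g_2,g_3)
&=\lim\Av_a\ g_1\circ T_a\cdot\E{E^q_ig_2\cdot g_3\circ T_a\mid\J_B}\\
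&=D_B(g_1,E^q_ig_2,g_3).
\end{align*}
The self-adjoint operator $E^q_i$ thus preserves $Z$, so it commutes with
$\E{\,\cdot\mid\ZZ_B}$. Therefore $E^q_0\bar f=\bar f$ and $E^q_{-1}\bar f=0$. For
$i=0$, each term of the mean above is $\F^q_{-1}\vee\D_q$-measurable. The same is
then true of every element of $E^q_0Z$, and in particular of $\bar f$.
\end{proof}

\section{An entropy inequality for martingale differences}\label{sec:ent}

An innovation with less than one bit of entropy has a value of probability greater
than $1/2$, and a centered function must be small at that value. We express this
by means of two weights.

Let $\C\subset\D$ be sub-$\sigma$-algebras of $\A$. Choose a real random variable
$\xi$ generating $\D$ modulo null sets, and consider its conditional law given $\C$.
The mean entropy of this law is $H(\D\mid\C)=\sup_PH(P\mid\C)$, where $P$ runs over
the finite $\D$-measurable partitions. Let $\xi_0$ be the smallest median of the
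conditional law, and let $w$ be the maximum of $1/2$ and of the mass of its largest
atom. Then $\Lambda=\{w>1/2,\ \xi=\xi_0\}$ is the event that $\xi$ falls on an atom of
conditional mass greater than $1/2$. Neither $w$ nor $\Lambda$ depends on the choice
of $\xi$. Define
$$\gamma=\E{4w(1-w)},\quad\rho=2(1-w)\ind\Lambda+2w\ind{\Lambda^c},\quad
\alpha=\frac{1-w}w\ind\Lambda+\ind{\Lambda^c}.$$

\begin{lem}\label{le:weight}\
\begin{enumerate}[label=(\alph*)]
\item $\E{\alpha^2}\le\E{\rho^2}=\gamma\le\min(1,H(\D\mid\C))$, and $\gamma=0$ if and
only if $H(\D\mid\C)=0$.
\item There is a $\D$-measurable $u$ with $|u|\le1$, $\E{u\mid\C}=0$ and
$\E{u^2}\ge\frac29\gamma$.
\item Let $\F\supset\C$ satisfy $\mu(\Lambda\mid\F)=\mu(\Lambda\mid\C)$. Let $g$ be
bounded and $\F\vee\D$-measurable, with $\E{g\mid\F}=0$. Then
$\E{|g|}\le\E{\rho|g|}$. If $|g|\le c$ for an $\F$-measurable $c$, then
$|g|\le\alpha c$.
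\end{enumerate}
\end{lem}

\begin{proof}
(a) Direct computation gives $\E{\rho^2\mid\C}=4w(1-w)$ and
$\E{\alpha^2\mid\C}=(1-w)/w\le4w(1-w)$. A law with no atom of mass greater than $1/2$
has entropy at least $1$. A law with an atom of mass $w=(1+t)/2$ has entropy at least
$$-w\log_2w-(1-w)\log_2(1-w)=1-\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)\ln2}.$$
The coefficients of this series sum to $1$, so the entropy is at least
$1-t^2=4w(1-w)$. Finally, $\gamma=0$ means that the conditional laws are Dirac masses.

(b) Take $u=\ind A-\mu(A\mid\C)$ with $A$ chosen as follows. On $\{w>1/2\}$ let $A$
coincide with $\Lambda$. On $\{w=1/2\}$ let it coincide with the first of the sets
$\{\xi<\xi_0\}$, $\{\xi=\xi_0\}$, $\{\xi>\xi_0\}$ whose conditional probability is at
least $1/3$. That probability is at most $1/2$. In both cases
$\E{u^2\mid\C}\ge\frac29\cdot4w(1-w)$.

(c) On $\{w=1/2\}$ we have $\rho=\alpha=1$. On $\Lambda$ we have $\xi=\xi_0$, so there
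$g$ coincides with an $\F$-measurable function $g_0$. On $\{w>1/2\}$, the condition
$\E{g\mid\F}=0$ gives
$$w|g_0|\le\E{|g|\ind{\Lambda^c}\mid\F}\le(1-w)c .$$
This proves $|g|\le\alpha c$. On the same set,
\[\E{(\rho-1)|g|\mid\F}=(2w-1)\big(\E{|g|\ind{\Lambda^c}\mid\F}-w|g_0|\big)\ge0 .
\qedhere\]
\end{proof}

For a cut $B$, let $\gamma_{B,q}$, $\rho_q$ and $\alpha_q$ be the objects attached to
the pair $\C_q\subset\D_q$. Put
$$H_{B,q}=H(\D_q\mid\C_q),\qquad\Gamma_B=\prod_{q=1}^d\gamma_{B,q},\qquad
\Gamma=\max_B\Gamma_B .$$
If $P$ is a finite $\D_q$-measurable partition, its strict past under $T_{e_q}$ lies
in $\C_q$, so that $H(P\mid\C_q)\le h(T_{e_q},P)$. Hence
\begin{equation}\label{eq:Hh}
H_{B,q}\le h_{B,q}\qquad\text{and}\qquad\Gamma\le\Theta .
\end{equation}

\begin{prop}\label{pr:ent}
Let $f$ and $\bar f$ be as in Proposition \ref{pr:box}. Then
$|\bar f|\le\norm f_\infty\,\alpha_1\cdots\alpha_d$ and, for $2<p\le\infty$,
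$$\beta_B(f)\le\norm{\bar f}_2^4\le\Gamma_B^{2-4/p}\norm f_p^4 .$$
\end{prop}

\begin{proof}
For $r\ne q$, the map $T_{e_r}$ preserves $\C_q$ and $\D_q$, so it fixes $\rho_q$ and
$\alpha_q$. These two weights are thus $\J_{\{q\}}$-measurable. By Lemma
\ref{le:basic}, they are $\F^r_{-1}$-measurable for $r\ne q$, and the weights of
different directions are independent.

By Lemma \ref{le:basic}(c), the operator $E^q_{-1}$ agrees with $\E{\,\cdot\mid\C_q}$
on $\D_q$-measurable functions. So Lemma \ref{le:weight}(c) applies with
$\F=\F^q_{-1}$. We use it for $q=1,\dots,d$ in turn. The choice $g=\bar f$,
$c=\norm f_\infty\alpha_1\cdots\alpha_{q-1}$ gives the pointwise bound. The choice
$g=\bar f\rho_1\cdots\rho_{q-1}$ gives
$$\norm{\bar f}_1\le\E{|\bar f|\,\rho_1\cdots\rho_d}\le\Gamma_B^{1/2}\norm{\bar f}_2 .$$
Together with H\"older's inequality
$\norm{\bar f}_2^{2-2/p}\le\norm{\bar f}_1^{1-2/p}\norm{\bar f}_p$, this yields
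$\norm{\bar f}_2\le\Gamma_B^{1/2-1/p}\norm f_p$. Finally
$\beta_B(f)=\beta_B(\bar f)$ by Proposition \ref{pr:box}, and \eqref{eq:HS} applies.
\end{proof}

\section{Distance to the normal law in any dimension}\label{sec:main}

\subsection{The sharp entropy bound}

The extremal martingale differences are those which spend all the entropy on fair
signs.

\begin{lem}\label{le:coin}
Let $0<\theta\le1$ and let $S$ be an ergodic automorphism of entropy at least
$\theta$. There exist an increasing filtration $\G_i=S^{-i}\G_0$, a
$\G_{-1}$-measurable variable $x$ uniform on $[0,1]$, and a $\G_0$-measurable $u$ such
that $\E{u\mid\G_{-1}}=0$ and $|u|=\ind{\{x\le\theta\}}$.
\end{lem}

\begin{proof}
Binary expansion gives a bounded sequence of integers $l_j\ge0$ with $l_1=0$ and
$\sum_{j\ge1}2^{-j}l_j=2/\theta-2$. Consider the following Markov chain. From the state
$c_j$, $j\ge1$, it moves to $c_{j+1}$ with probability $1/2$. Otherwise it returns to
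$c_1$ through a deterministic path of $l_j$ additional states.

An excursion from $c_1$ has mean length $2/\theta$ and visits on average two of the
states $c_j$. The chain is thus positive recurrent, and it is aperiodic because
$l_1=0$. The states $c_j$ have total stationary mass $\theta$, so the entropy of the
chain is $\theta$. Such a chain is isomorphic to a Bernoulli shift \cite{FO,Or}, and
by Sinai's factor theorem (see \cite{Or}) it is a factor of $S$.

Let $(\G_i)$ be the natural filtration of the chain. If the state at time $-1$ is some
$c_j$, let $u=\pm1$ record which of the two moves is made. Otherwise let $u=0$. The
event $\{u\ne0\}$ has measure $\theta$ and belongs to the non-atomic $\sigma$-algebra
$\G_{-1}$, which gives $x$.
\end{proof}

As in \cite{GLV}, the action is \emph{of product type} if $\A=\bigvee_q\J_{\{q\}}$.

\begin{theorem}\label{th:bound}
Let $2<p\le\infty$. Every martingale difference $f\in\LL^p$ satisfies
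$$\kappa(f)\le(3^d-3)\,\Gamma^{2-4/p}\norm f_p^4
\le(3^d-3)\,\Theta^{2-4/p}\norm f_p^4,$$
where $\Gamma$ refers to the filtration of $f$. If $\Gamma=0$, and in particular if
$\Theta=0$, then $\nu_f$ is normal for every martingale difference $f\in\LL^2$.

If $d=2$, or if the action is of product type, then
$$\max\big\{\kappa(f):f\text{ a martingale difference},\ \norm f_p\le1\big\}
=(3^d-3)\,\Theta^{2-4/p}.$$
\end{theorem}

\begin{proof}
For bounded $f$, combine Propositions \ref{pr:four} and \ref{pr:ent} with
\eqref{eq:Hh}. In general we use the truncation
\begin{equation}\label{eq:trunc}
f_j=\prod_q(E^q_0-E^q_{-1})\big(f\ind{\{|f|\le j\}}\big),
\end{equation}
as in \cite{V19,GLV}. The $f_j$ are bounded martingale differences. They converge to
$f$ in $\LL^2$, and also in $\LL^p$ if $f\in\LL^p$. Since
$\norm{S_n(f)-S_n(f_j)}_2=\norm{f-f_j}_2$, the laws $\nu_{f_j}$ converge weakly to
$\nu_f$. Hence $\kappa(f)\le\liminf\kappa(f_j)$, which proves the first two assertions.

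In the two cases of the last assertion, $\Theta=\theta_1\cdots\theta_d$. We may assume
that this product is positive. Apply Lemma \ref{le:coin} to $T_{e_q}$ on $\J_{\{q\}}$,
with $\theta=\theta_q$, and call the resulting objects $\G^q_i$, $x_q$, $u_q$. By
independence, the filtration $\F_k=\bigvee_q\G^q_{k_q}$ is completely commuting and
$f=u_1\cdots u_d$ is a martingale difference. By the one-dimensional CLT, $\nu_f$ is the
law of $\sqrt\Theta$ times a product of $d$ independent standard normal variables. So
$\kappa(f)=(3^d-3)\Theta^2$, while $\norm f_p=\Theta^{1/p}$.
\end{proof}

\underline{Remark.} The total variation distance between $\mathcal N(0,s^2)$ and
$\mathcal N(0,\sigma^2)$ is at most $2|s^2-\sigma^2|/\sigma^2$ (see \cite{NP}). For
$\sigma=\norm f_2>0$, Theorem \ref{th:bound} therefore gives
$$d_{TV}\big(\nu_f,\mathcal N(0,\sigma^2)\big)
\le2\sqrt{3^{d-1}-1}\ \Theta^{1-2/p}\,\norm f_p^2/\sigma^2 .$$

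\subsection{Entropy condition for a given filtration}

For the converse we build a martingale difference from $d$ functions, each of which
is centered in a single direction.

\begin{lem}\label{le:prod}
Fix a multiple filtration and a cut $B$. For each $q$, let $u_q\ne0$ be measurable with
respect to $\J_{B(q)}$ and to every $\F^r_0$, with $|u_q|\le1$ and $E^q_{-1}u_q=0$. Then
$$\sup_f\frac{\kappa(f)}{\norm f_4^4}\ge6\prod_q\norm{u_q}_2^2,$$
where $f$ runs over the non-zero bounded multiple martingale differences which are
$\J_B\vee\J_{B^c}$-measurable.
\end{lem}

\begin{proof}
For each $q$ choose $k^q\in\Z^d$ with zero $q$-th coordinate and all other coordinates
negative. Put $f=\prod_qu_q\circ T_{k^q}$. The $q$-th factor is $\F^q_0$-measurable and
is annihilated by $E^q_{-1}$, while the other factors are $\F^q_{-1}$-measurable. So $f$
is a multiple martingale difference.

If we average over each $k^q$ in large rectangles, the mean of $\E{f^2}$ tends to
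$$\mathbb E\Big[\prod_q\E{u_q^2\mid\J_{\{q\}}}\Big]=\prod_q\norm{u_q}_2^2 .$$
The supremum of $\E{f^2}$ over all choices is therefore at least this product.

Write $f=gg'$, where $g$ collects the factors with $q\in B$. Then $g$ is a multiple
martingale difference for the ergodic action of $\Z^B$ on $\J_B$, and similarly for
$g'$ and $B^c$. The sum $S_n(f)$ is the product of their normalized sums, which are
independent. Proposition \ref{pr:four}, applied to $g$ and $g'$, gives
$\lim\E{S_n(f)^4}\ge9\norm f_2^4$. As $|f|\le1$, we conclude that
$\kappa(f)\ge6\E{f^2}^2\ge6\E{f^2}\E{f^4}$.
\end{proof}

\begin{theorem}\label{th:crit}
Let $d\ge2$ and fix a completely commuting filtration. It has a martingale difference
$f\in\LL^2$ with a non-normal limit law if and only if there is a cut $B$ such that
$$H\big(\J_{B(q)}\cap\F^q_0\ \big|\ \J_{B(q)}\cap\F^q_{-1}\big)>0\qquad
\text{for }q=1,\dots,d .$$
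In that case $f$ can be chosen bounded, and
$$6\left(\tfrac29\right)^d\Gamma\le\sup_f\frac{\kappa(f)}{\norm f_4^4}
\le(3^d-3)\,\Gamma,$$
where $f$ runs over the non-zero martingale differences in $\LL^4$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:weight}(a), the condition means that $\Gamma>0$. In view of Theorem
\ref{th:bound}, it remains to prove the lower bound with bounded functions.

Choose $B$ with $\Gamma_B=\Gamma>0$. For each $q$, let $u$ be given by Lemma
\ref{le:weight}(b) for $\C_q\subset\D_q$. Put $\bar e_q=\sum_{r\ne q}e_r$ and
$$u_q=\Big(\prod_{r\ne q}E^r_N\,u\Big)\circ T_{-N\bar e_q}.$$
The operators $E^r_i$ commute with each other and with $\E{\,\cdot\mid\J_{B(q)}}$, and
$\norm{u_q}_2^2\to\norm u_2^2\ge\frac29\gamma_{B,q}$ as $N\to\infty$. So Lemma
\ref{le:prod} applies for large $N$ and gives the result.
\end{proof}

\section{Limit laws with given entropies, for 2-dimensional fields}\label{sec:two}

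In this section $d=2$ and $B=\{1\}$. Let $N$, $W$, $W'$ be independent, with $N$
standard normal and $W$, $W'$ Brownian motions. We consider the laws of
\begin{equation}\label{eq:law}
\tau N+\int_0^{\theta_1}\!\!\int_0^{\theta_2}G(x,y)\,dW'(y)\,dW(x),\qquad
|G|\le1,\quad\tau^2+\norm G_2^2\le1 .
\end{equation}
If the deterministic kernel $G$ has singular values $\lambda_j$, the characteristic
function is $e^{-\tau^2t^2/2}\prod_j(1+\lambda_j^2t^2)^{-1/2}$. Laws of this shape are
familiar from Aldous' description of rotatable arrays \cite{Al} and, for $\tau=0$, from
\cite[Theorem 2]{GLV}. Our point is the constraint on $G$: the entropies are the sides
of the rectangle of integration.

\begin{theorem}\label{th:two}
Let $T$ be an ergodic $\Z^2$-action.
\begin{enumerate}[label=(\alph*)]
\item If $f$ is a martingale difference and $|f|\le1$, then $\nu_f$ is of the form
\eqref{eq:law}.
\item Every law \eqref{eq:law} with $\tau=0$ is obtained in this way.
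\item Every law \eqref{eq:law} is obtained in this way in the product of $T$ with a
Bernoulli $\Z^2$-action. This product has the same $\theta_1$ and $\theta_2$ as $T$.
\end{enumerate}
\end{theorem}

For bounded $g$ and $r\ge1$, the trace of $(K_n(g)K_n(g)^*)^r$ is a multiple ergodic
average over a rectangle of $\Z^{2r}$. By Austin's theorem it converges in $\LL^2$. The
limit is unchanged by translating the rectangle, so it is $T$-invariant and equals a
constant $t_r(g)$. We have $t_1(g)=\norm g_2^2$ and $t_2(g)=\beta_B(g)$. Since the
Schatten norms decrease with the exponent, the triangle inequality gives
\begin{equation}\label{eq:same}
\beta_B(g-g')=0\quad\Longrightarrow\quad t_r(g)=t_r(g')\ \text{ for all }r\ge2 .
\end{equation}

\begin{lem}\label{le:char}
If $f$ is a martingale difference with $|f|\le1$, then
$$\widehat\nu_f(t)=\exp\Big(\sum_{r\ge1}\frac{(-t^2)^r}{2r}\,t_r(f)\Big)
\qquad(|t|<1),$$
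and this formula determines $\nu_f$.
\end{lem}

\begin{proof}
Let $v_n$ be the vector of the row sums of $K_n(f)$. By \cite[Theorem 1]{V19}, $|v_n|^2$
converges in distribution to $\eta^2$ as $n\to\infty$. Fix $n_1$ and let
$n_2\to\infty$. By the non-ergodic one-dimensional CLT, $v_n$ converges in distribution
to a mixture of centered Gaussian vectors, with random covariance
$C_{n_1}=\lim_{n_2}K_n(f)K_n(f)^*$. Hence
$$\widehat\nu_f(t)=\E{e^{-t^2\eta^2/2}}
=\lim_{n_1\to\infty}\E{\det(I+t^2C_{n_1})^{-1/2}} .$$
Now expand the logarithm of the determinant. We have $0\le\tr C_{n_1}^r\le1$ and
$\tr C_{n_1}^r\to t_r(f)$ in $\LL^2$, which gives the formula. A characteristic function
which is analytic near $0$ is determined by its values there.
\end{proof}

The next lemma is a form of the compactness theorem of Lov\'asz and Szegedy \cite{LS}.
We give a spectral proof, in the spirit of \cite{Sz}.

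\begin{lem}\label{le:comp}
Let $G_m$ be kernels on $[0,\theta_1]\times[0,\theta_2]$ with $|G_m|\le1$. Assume that
their decreasingly ordered singular values $\lambda_{j,m}$ converge to $\lambda_j$ for
each $j$. Then some kernel $G$ on the same rectangle, with $|G|\le1$, has singular values
$\lambda_j$.
\end{lem}

\begin{proof}
Keep only the indices $j$ with $\lambda_j>0$. The corresponding singular functions
$\varphi_{j,m}$ and $\psi_{j,m}$ are bounded by $1/\lambda_{j,m}$. Along a subsequence,
the images of Lebesgue measure under $\varphi_m=(\varphi_{j,m})_j$ and
$\psi_m=(\psi_{j,m})_j$ converge weakly to measures $\pi$ and $\pi'$. The coordinate
functions are orthonormal for each of them. Put $G(x,y)=\sum_j\lambda_jx_jy_j$.

The tails of the singular value expansions are small in operator norm. Hence, for bounded
continuous $u$ and $v$,
$$|\langle G,u\otimes v\rangle|
=\lim_m|\langle G_m,u(\varphi_m)\otimes v(\psi_m)\rangle|
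\le\norm u_{\LL^1(\pi)}\norm v_{\LL^1(\pi')}.$$
This bound extends to indicator functions, so $|G|\le1$ almost everywhere. It remains to
pull $G$ back by measure preserving maps defined on $[0,\theta_1]$ and $[0,\theta_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
(a) Let $\bar f$ be as in Proposition \ref{pr:box}. By \eqref{eq:same},
$t_r(f)=t_r(\bar f)$ for $r\ge2$. By Proposition \ref{pr:ent},
$|\bar f|\le\alpha_1\alpha_2$. Here $\alpha_q$ is $\J_{\{q\}}$-measurable, and
$\E{\alpha_q^2}\le\theta_q$ by Lemma \ref{le:weight}(a) and \eqref{eq:Hh}.

Take a sequence of squares $n=(m,m)$ along which all the traces attached to $\bar f$
converge almost surely, and fix a typical point $\omega$. Put
$a_i=\alpha_1(T_{ie_1}\omega)$ and $b_j=\alpha_2(T_{je_2}\omega)$. Then
$\bar f(T_{(i,j)}\omega)=a_ib_jg_{ij}$ with $|g_{ij}|\le1$.

Place consecutive intervals $I_1,\dots,I_m$ of lengths $a_i^2/m$, starting from $0$. In
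the same way place $J_1,\dots,J_m$, of lengths $b_j^2/m$. The kernel equal to $g_{ij}$ on
$I_i\times J_j$, and to $0$ elsewhere, has the same non-zero singular values as
$K_n(\bar f)$. By the ergodic theorem, the total lengths tend to
$\E{\alpha_1^2}\le\theta_1$ and $\E{\alpha_2^2}\le\theta_2$. So restricting this kernel to
$[0,\theta_1]\times[0,\theta_2]$ changes it by $o(1)$ in $\LL^2$.

Along a subsequence, the singular values of the restrictions converge to numbers
$\lambda_j$. The $j$-th one is always at most $j^{-1/2}$. Dominated convergence and
Fatou's lemma therefore give
$$t_r(f)=\sum_j\lambda_j^{2r}\quad(r\ge2),\qquad
\sum_j\lambda_j^2\le\norm{\bar f}_2^2\le\norm f_2^2 .$$
Lemmas \ref{le:comp} and \ref{le:char} now give \eqref{eq:law}, with
$\tau^2=\norm f_2^2-\sum_j\lambda_j^2$.

(b) We may assume $\theta_1\theta_2>0$. Take $x_q$, $u_q$ and the filtration from the
proof of Theorem \ref{th:bound}. Extend $G$ by zero and put $F=G(x_1,x_2)u_1u_2$. This is
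a martingale difference bounded by $1$. If $G=\sum_j\lambda_j\varphi_j\otimes\psi_j$ is
the singular value expansion, then
$$F=\sum_j\lambda_j\big(\varphi_j(x_1)u_1\big)\big(\psi_j(x_2)u_2\big).$$
The two families in parentheses are orthonormal families of one-dimensional martingale
differences, on independent ergodic factors. As in \cite[Theorem 2]{GLV}, the
one-dimensional CLT and truncation of the series show that $\nu_F$ is the law of
$\sum_j\lambda_jN_jN'_j$, with independent standard normal variables.

(c) Let $(\zeta_k)_{k\in\Z^2}$ be i.i.d., uniform on $[-1,1]$ and independent of $\A$.
Both generators are mixing on this field, so adjoining it does not change $\J_{\{1\}}$ or
$\J_{\{2\}}$. Put $g=\operatorname{sign}(F-\zeta_0)-F$ and $f=F+cg$, where $0\le c\le1$.
Then $|f|\le1$, and $g$ has mean zero given $\A$ and all the $\zeta_k$ with $k\ne0$.

Consequently $f$ is a martingale difference for $\F_k\vee\sigma(\zeta_l:l\le k)$, and
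\eqref{eq:dual} gives $\beta_B(g)=0$. By \eqref{eq:same} and Lemma \ref{le:char}, $\nu_f$
is the convolution of $\nu_F$ with the centered normal law of variance
$\norm f_2^2-\norm F_2^2=c^2(1-\norm G_2^2)$.
\end{proof}

\section{Conditions which do not refer to a filtration}\label{sec:free}

\subsection{Half-space entropy condition}

For a finite partition $P$, put
$$h_q^+(P)=H\Big(P\ \Big|\ \bigvee_{k_q<0}T_k^{-1}P\Big).$$
Entropies conditioned on a half-space have been used for algebraic actions in \cite{EW}.
If $P$ is $\J_{\{q\}}$-measurable, then $h_q^+(P)=h(T_{e_q},P)$. For $d=2$, condition (b)
below is therefore the condition of \cite{GLV}.

\begin{theorem}\label{th:half}
Consider the following properties.
\begin{enumerate}[label=(\alph*)]
\item There is a bounded multiple martingale difference $f$ such that $S_n(f)$ does not
converge to a normal law.
\item There are a cut $B$ and finite partitions $P_B\subset\J_B$ and
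$P_{B^c}\subset\J_{B^c}$ such that $h_q^+(P_{B(q)})>0$ for all $q$.
\end{enumerate}
Property (a) implies (b). If all the $h_{B,q}$ are finite, the two are equivalent.
\end{theorem}

\begin{proof}
1. Assume (a). By Proposition \ref{pr:four}, $\beta_B(f)>0$ for some cut $B$. By
\eqref{eq:dual}, there is $a\in\Z^B$, with $a_q<0$ for all $q\in B$, such that
$g=\E{f\cdot f\circ T_a\mid\J_B}$ is not zero. For $q\in B$, Lemma \ref{le:basic}(c) gives
$E^q_0g=g$ and $E^q_{-1}g=0$. Hence $\{g>0\}$ belongs to $\F^q_0$ but not to $\F^q_{-1}$.
The partition $P_B$ generated by this set has $h_q^+(P_B)>0$. The same argument applies to
$B^c$.

2. Assume (b) and the finiteness of the entropies. We work in the factor generated by the
two partitions, with $\F^q_i=\bigvee_{k_q\le i}T_k^{-1}(P_B\vee P_{B^c})$. It suffices to
find the functions $u_q$ of Lemma \ref{le:prod}.

Fix $q$ and put $P=P_{B(q)}$. For some $A\in P$, the function $u=\ind A-E^q_{-1}\ind A$ is
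not zero and is measurable for $\bigvee_{k_q\le0}T_k^{-1}P$. This follows from (b) and the
independence of $\J_B$ and $\J_{B^c}$. Let
$$\D=\bigvee_{k\le0}T_k^{-1}P,\qquad\C=\bigvee_{k\le-e_q}T_k^{-1}P,\qquad
v_N=\E{u\circ T_{-N\bar e_q}\mid\D}.$$
By martingale convergence, $\norm{v_N-u\circ T_{-N\bar e_q}}_2\to0$. Hence
$\norm{v_N}_2\to\norm u_2$ and, after passing to a subsequence, $E^q_{-1}v_N\to0$ almost
surely.

As in \eqref{eq:Hh}, $H(\D\mid\C)\le h_{B,q}<\infty$, so the conditional laws of $\D$ given
$\C$ are purely atomic. Enumerating their atoms measurably, we obtain a countable partition
$(A_j)$ which generates $\D$ together with $\C$. Write $v_N=\sum_jc_{N,j}\ind{A_j}$, with
$\C$-measurable coefficients in $[-1,1]$.

A diagonal extraction gives $\C$-measurable indices $N_1<N_2<\cdots$ along which
$\E{v_N^2\mid\C}$ tends to its upper limit and every $c_{N,j}$ converges. (At each stage,
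take as $l$-th index the first available one at which the quantity considered is within
$1/l$ of its upper limit along the current subsequence.) Then $v_{N_l}$ converges almost
surely to a $\D$-measurable $u_q$ with $|u_q|\le1$. Fatou's lemma gives
$$\E{u_q^2}=\mathbb E\Big[\limsup_N\E{v_N^2\mid\C}\Big]\ge\norm u_2^2>0 .$$
The indices are $\F^q_{-1}$-measurable, so
$E^q_{-1}u_q=\lim_l(E^q_{-1}v_N)|_{N=N_l}=0$. Finally, $\D$ is contained in $\J_{B(q)}$ and
in every $\F^r_0$.
\end{proof}

\underline{Remark.} We do not know whether (b) implies (a) when $d\ge3$ and some $h_{B,q}$
is infinite. Nor do we claim that the filtration constructed above is completely commuting.

\subsection{Example where time reversal changes the answer}

An action $T$ and its inverse $k\mapsto T_{-k}$ have the same factors and the same
$\sigma$-algebras $\J_B$. On each factor, each subgroup of $\Z^d$ has the same
Kolmogorov--Sinai entropy for both. The next theorem thus shows that, for $d\ge3$, no
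condition on these entropies is equivalent to the existence of a non-normal limit. The proof
uses Ledrappier's example \cite{Le} and the asymmetry of its multiple correlations, a
phenomenon exploited by Ryzhikov \cite{Ry}.

\begin{theorem}\label{th:rev}
For every $d\ge3$ there is an ergodic $\Z^d$-action which has a bounded martingale
difference with a non-normal limit law, and whose inverse has no non-zero martingale
difference, for any filtration. The inverse has no non-zero bounded multiple martingale
difference either.
\end{theorem}

\begin{proof}
Let $\mathfrak R=\mathbb F_2[x,x^{-1},y^{-1}]$, where $y=1+x$. Let $\Omega_1$ be its compact
dual group, with Haar measure and with the $\pm1$-valued characters $\chi_r$,
$r\in\mathfrak R$. Define a $\Z^2$-action by $\chi_r\circ T_{(i,j)}=\chi_{x^{-i}y^{-j}r}$. It
is ergodic, since the non-trivial characters have infinite orbits. Let $\Omega_2$ carry
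i.i.d.\ fair signs $(\varepsilon_l)_{l\in\Z^{d-2}}$, and let $\Z^2\times\Z^{d-2}$ act
coordinatewise on $\Omega_1\times\Omega_2$. This action is ergodic.

1. On $\Omega_1$, let $\F_{(i,j)}$ be generated by the $\chi_r$ with $r$ in the subgroup
$x^{-i}y^{-j}\mathbb F_2[x]$. The conditional expectation keeps these characters and
annihilates the others. As $x$ and $y$ are coprime, intersecting two such subgroups amounts
to taking the minimum of the indices. So the filtration is completely commuting. The element
$1$ lies in the subgroup exactly when $i\ge0$ and $j\ge0$, so $\chi_1$ is a martingale
difference.

It follows that $f=\chi_1\varepsilon_0$ is a martingale difference for the product
filtration. The sum $S_n(f)$ is a product of two independent normalized sums, and
Proposition \ref{pr:four} gives $\kappa(f)\ge6$.

2. Let $T'$ be the inverse action and let $f$ be a bounded multiple martingale difference for
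$T'$. For $M$ a power of $2$,
\begin{equation}\label{eq:zero}
\E{f\circ T'_{2Me_1}\cdot f\circ T'_{2Me_2}\cdot f\circ T'_{Me_1}\cdot f\circ T'_{Me_2}}=0,
\end{equation}
because the last three factors are $\F^1_{2M-1}$-measurable.

On the other hand $y^M=1+x^M$, so that for $r_1,\dots,r_4\in\mathfrak R$,
$$x^{2M}r_1+y^{2M}r_2+x^Mr_3+y^Mr_4=x^{2M}(r_1+r_2)+x^M(r_3+r_4)+(r_2+r_4).$$
For large $M$, those of the three terms on the right which are non-zero have distinct orders
at $x=0$. The sum then vanishes if and only if $r_1=r_2=r_3=r_4$. For a real linear
combination $g$ of characters, the correlation in \eqref{eq:zero} therefore tends to
$\sum_r\hat g(r)^4$. This extends to all real $g\in\LL^4(\Omega_1)$ by H\"older's inequality
and the bound $\norm{\hat g}_{\ell^4}\le\norm g_2$.

Apply this to $g=f(\cdot,\omega_2)$ and integrate over $\omega_2$. By \eqref{eq:zero} we get
$\int\sum_r\hat f(r,\omega_2)^4\,d\omega_2=0$. The coefficients are real, so $f=0$. For an
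unbounded martingale difference, apply this conclusion to the truncations \eqref{eq:trunc}.
\end{proof}

\underline{Remark.} Take the product of this example with a Bernoulli $\Z^d$-action. The
factors $\J_B$ attached to cuts do not change. The inverse action now has non-zero martingale
differences, but all their limit laws are normal. Otherwise the proof of Theorem
\ref{th:crit} would give a non-zero bounded one measurable for some $\J_B\vee\J_{B^c}$, and
part 2 excludes this.

\end{document}
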